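\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{pbm}[thm]{Problem}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\card}{{\mathrm{card}}}
\newcommand{\diag}{{\mathrm{diag}}}

\title[Corners and fixed point algebras]{Corners and fixed point algebras
of semiprojective C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $B$ be a unital semiprojective C*-algebra and let $p \in B$ be a projection.
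We prove that $p B p$ is semiprojective
if the quotient of $B$ by the ideal generated by~$p$ has the lifting property,
and that no weaker hypothesis on the quotient suffices.
We obtain the following results on fixed point algebras:
\begin{itemize}
\item
For an equivariantly semiprojective action of a finite group,
the fixed point algebra is semiprojective
if the quotient of the crossed product which measures the failure of saturation
has the lifting property.
\item
Every action of a finite group on a free group $F_n$ of finite rank
induces an action on $C^* (F_n)$ with semiprojective fixed point algebra.
\item
For a given nontrivial finite group,
all equivariantly semiprojective actions have semiprojective fixed point algebras
if and only if all unital semiprojective C*-algebras have the lifting property.
\end{itemize}
We do not decide the last condition.
We also prove, with no extra hypothesis,
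that an equivariantly projective action of a second countable compact group
has a projective fixed point algebra.
\end{abstract}

\maketitle

Few constructions are known to preserve semiprojectivity,
and natural guesses can be wrong.
(See the counterexamples of Eilers and Katsura~\cite{EK}
to two conjectures of Blackadar.)
One construction which does preserve it
is passage to a full corner of a unital algebra~\cite{Bl1}.
Corners which are not full arise whenever a finite group $G$ acts on a unital
C*-algebra~$A.$
The fixed point algebra $A^G$ is a corner of the crossed product,
and this corner is full exactly when the action is saturated.

Phillips introduced equivariant semiprojectivity in~\cite{Ph}.
Phillips, S{\o}rensen, and Thiel~\cite{PST} proved that
an equivariantly semiprojective action of a finite group on a unital algebra
has a semiprojective crossed product.
They deduced that $A^G$ is semiprojective when the action is also saturated,
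and they showed that the analogous statement for compact groups is false.
Their work leaves open the case of finite group actions which are not saturated.

We determine exactly what must be assumed about the part of the algebra
which the corner does not see.
Write $I_p$ for the closed ideal generated by a projection~$p.$
Our main result (Theorem~\ref{T:Main}) states that,
for a unital semiprojective C*-algebra~$D,$
the following are equivalent:
\begin{enumerate}
\item
$D$ has the lifting property for unital completely positive maps.
\item
$p B p$ is semiprojective whenever $B$ is unital and semiprojective
and $B / I_p \cong D.$
\item
$A^{\Z / 2 \Z}$ is semiprojective for every equivariantly semiprojective action
of $\Z / 2 \Z$ on a unital algebra~$A$
whose largest quotient with trivial action is~$D.$
\end{enumerate}
The result on full corners corresponds to $D = 0.$
Nuclearity is not required anywhere,
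and we apply the theorem to the full C*-algebras of virtually free groups.
Apart from~\cite{Bl1} and~\cite{PST},
the closest published result we know is the theorem of Enders~\cite{En}
that subalgebras of finite codimension inherit semiprojectivity.

We fall short of a yes or no answer for arbitrary actions of finite groups.
Corollary~\ref{C:Equiv} shows that this question is equivalent to asking
whether every unital semiprojective C*-algebra has the lifting property,
and we do not settle that question here.
For projectivity in place of semiprojectivity we give a complete answer,
which is positive even for compact groups.

The proof for corners runs as follows.
A homomorphism from $p B p$ to $C / J$
induces a representation of $B$ on a Hilbert module,
with $p$ acting as a compact operator.
Semiprojectivity of $B$ does not lift this representation,
because the algebra of adjointable operators
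does not behave well under direct limits.
The compact operators do behave well.
We therefore add infinitely many copies of a Stinespring dilation,
and use a unilateral shift to join them
so that every remaining error has compact coefficients.
This is a form of the Eilenberg swindle.
It rests on Arveson's observation~\cite{Ar}
that the complementary corner of a dilation inverts an extension.

Here is the plan of the paper.
Section~\ref{Sec:Basic} fixes notation and states the results we quote.
Section~\ref{Sec:Corner} treats corners,
and Section~\ref{Sec:Fix} gives the applications to finite group actions
and virtually free groups.
In Section~\ref{Sec:Nec} we show that the lifting property is necessary.
Section~\ref{Sec:Proj}, which is independent of the preceding three,
deals with projective actions.

\section{Definitions and basic results}\label{Sec:Basic}

Ideals are closed and two sided,
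homomorphisms of C*-algebras preserve adjoints,
and tensor products of C*-algebras are minimal.

\begin{dfn}\label{D:Sj}
A separable C*-algebra $A$ is {\emph{semiprojective}}
if, for every C*-algebra~$C$ and all ideals
$J_0 \subset J_1 \subset \cdots$ in~$C,$
with $J = {\overline{\bigcup_{n} J_n}},$
every homomorphism $A \to C / J$ lifts to a homomorphism $A \to C / J_n$
for some~$n.$

An action of a compact group $G$ on a separable unital C*-algebra~$A$
is {\emph{equivariantly semiprojective}} (Definition~1.1 of~\cite{Ph})
if the same holds for unital $G$-algebras~$C,$ invariant ideals,
and unital equivariant homomorphisms.
\end{dfn}

When $A$ is unital,
semiprojectivity may be tested using only unital algebras and unital homomorphisms
(Lemma 14.1.6 of~\cite{Lr}).
One may also take $C$ to be separable,
by passing to a separable subalgebra whose image contains the image of~$A.$

\begin{dfn}\label{D:LP}
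A separable unital C*-algebra $D$ has the {\emph{lifting property}}
if, for every surjective unital homomorphism $\kappa \colon C \to Q,$
every unital completely positive map $D \to Q$
lifts to a unital completely positive map $D \to C.$
By convention, the zero algebra has the lifting property.
\end{dfn}

As before, it is enough to consider separable~$C.$
Separable nuclear algebras have the lifting property~\cite{CE}.

\begin{ntn}\label{N:Mod}
Let $\cK$ be the algebra of compact operators on $l^2,$
with standard matrix units $e_{j, k}.$
For a unital C*-algebra~$C,$
let $H_C = l^2 \otimes C$ be the standard Hilbert module.
We write $L (E)$ for the algebra of adjointable operators on a Hilbert module~$E,$
and identify the compact operators on $H_C$ with $\cK \otimes C.$
Let $\cT$ be the Toeplitz algebra,
let $s \in \cT$ be the unilateral shift,
and set $r = 1 - s s^*.$
Thus $r s = 0$ and $r \cT r = \C r.$
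\end{ntn}

We collect the results from the literature which are used repeatedly
or are essential to the argument.

\begin{thm}\label{T:Quoted}
Let $C$ be a separable unital C*-algebra.
\begin{enumerate}
\item\label{Q:Stab}
(Kasparov~\cite{Ks}.)
If $E$ is a countably generated Hilbert $C$-module,
then $E \oplus H_C \cong H_C.$
\item\label{Q:Stine}
(Kasparov~\cite{Ks}.)
If $D$ is separable and unital
and $\sigma \colon D \to L (H_C)$ is unital and completely positive,
then $\sigma$ is the upper left entry of a unital homomorphism
$D \to M_2 (L (H_C)).$
\item\label{Q:Tietze}
(Proposition~6.8 of~\cite{Ln}.)
For every ideal $J \subset C,$
the map $L (H_C) \to L (H_{C / J})$ is surjective.
\item\label{Q:Conn}
(Mingo~\cite{Mg}.)
The unitary group of $L (H_C)$ is connected in the norm topology.
\end{enumerate}
\end{thm}

\begin{thm}[Blackadar; Theorem~5.1 of~\cite{Bl2}]\label{T:HLT}
Let $A$ be semiprojective, let $C \to Q$ be a surjective homomorphism,
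and let $(\varphi_t)_{t \in [0, 1]}$ be a point-norm continuous path
of homomorphisms $A \to Q.$
If $\varphi_0$ lifts to~$C,$ then so does~$\varphi_1.$
\end{thm}

The quotients which appear in this paper are always semiprojective.

\begin{lem}\label{L:Quot}
Let $B$ be semiprojective and let $p \in B$ be a projection.
Then $B / I_p$ is semiprojective.
\end{lem}

\begin{proof}
Given a homomorphism $B / I_p \to C / J,$
lift its composition with the quotient map to $\psi \colon B \to C / J_n.$
The projection $\psi (p)$ has image zero in $C / J.$
So its image in $C / J_m$ has norm less than~$1$ for some $m \geq n,$
and is therefore zero.
The map $B \to C / J_m$ then factors through $B / I_p.$
\end{proof}

\section{Corners of semiprojective C*-algebras}\label{Sec:Corner}

In this section we prove that the lifting property for $B / I_p$
implies semiprojectivity of $p B p.$
The following lemma contains all of the algebra.
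Its off diagonal entries are split into a part in~$K$ and a part in $\ker (\rho),$
and only the first part is shifted.
This leaves room, at the projection~$r,$ for one copy of~$\Phi.$

\begin{lem}\label{L:Shift}
Let $B,$ $M,$ and $N$ be unital C*-algebras,
let $\rho \colon M \to N$ be a surjective homomorphism,
and let $K \subset M$ be an ideal with $K \cap \ker (\rho) = 0.$
Let $\pi \colon B \to M_2 (M)$ and $\Phi \colon B \to N$ be unital homomorphisms,
and write
\[
\pi (b) = \begin{pmatrix} \sigma (b) & c (b) \\ c (b^*)^* & \tau (b) \end{pmatrix}.
\]
Suppose that for every $b \in B$ there is $k (b) \in K$ such that
\[
\Phi (b) = \rho \big( \sigma (b) + k (b) \big).
\]
Then there is a unital homomorphism $\Pi \colon B \to M_2 (\cT \otimes M)$
such that
\[
\Pi (b) = \diag \big( r \otimes k (b), \, 0 \big)
\]
for all $b \in \ker (\pi).$
\end{lem}

\begin{proof}
Since $\pi$ is multiplicative, for $a, b \in B$ we have
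\begin{align}
\sigma (a b) & = \sigma (a) \sigma (b) + c (a) c (b^*)^*, \label{Eq:11} \\
c (a b) & = \sigma (a) c (b) + c (a) \tau (b), \label{Eq:12} \\
\tau (a b) & = c (a^*)^* c (b) + \tau (a) \tau (b). \label{Eq:22}
\end{align}
Since $\rho$ is injective on~$K,$ the element $k (b)$ is unique.
So $k$ is linear, preserves adjoints, and satisfies $k (1) = 0.$

The map $\rho \circ \sigma$ agrees with $\Phi$ modulo the ideal $\rho (K),$
and is therefore multiplicative modulo that ideal.
Taking $b = a^*$ in~(\ref{Eq:11})
gives $\rho (c (a)) \rho (c (a))^* \in \rho (K),$
whence $\rho (c (a)) \in \rho (K).$
Thus there is a unique decomposition
\[
c (a) = c_0 (a) + c_1 (a)
\qquad {\mbox{with $c_0 (a) \in K$ and $c_1 (a) \in \ker (\rho).$}}
\]
The maps $c_0$ and $c_1$ are linear and vanish at~$1.$
Since $K$ and $\ker (\rho)$ are ideals with zero intersection,
the product of an element of one with an element of the other is zero,
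and (\ref{Eq:12}) splits into the two equations
\begin{equation}\label{Eq:Split}
c_j (a b) = \sigma (a) c_j (b) + c_j (a) \tau (b),
\qquad j = 0, 1.
\end{equation}
We also have
\begin{equation}\label{Eq:k}
k (a b) = \sigma (a) k (b) + k (a) \sigma (b) + k (a) k (b) - c_0 (a) c_0 (b^*)^*.
\end{equation}
Indeed, both sides are in~$K,$
and by~(\ref{Eq:11}) the image of the right side under $\rho$ is
$\Phi (a) \Phi (b) - \rho (\sigma (a b)) = \rho (k (a b)).$

For $b \in B,$ define elements of $\cT \otimes M$ by
\[
x (b) = s \otimes c_0 (b) + 1 \otimes c_1 (b)
\qquad {\mbox{and}} \qquad
y (b) = 1 \otimes \sigma (b) + r \otimes k (b),
\]
and set
\[
\Pi (b) = \begin{pmatrix} y (b) & x (b) \\ x (b^*)^* & 1 \otimes \tau (b) \end{pmatrix}.
\]
Then $\Pi$ is linear and unital, preserves adjoints,
and has the required form on $\ker (\pi).$
We compare the entries of $\Pi (a) \Pi (b)$ with those of $\Pi (a b).$

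For the lower right entry, $s^* s = 1$ gives
\[
x (a^*)^* x (b)
 = 1 \otimes \big[ c_0 (a^*)^* c_0 (b) + c_1 (a^*)^* c_1 (b) \big]
 = 1 \otimes c (a^*)^* c (b).
\]
Now use~(\ref{Eq:22}).

For the upper right entry,
$r s = 0$ and $k (a) c_1 (b) = 0$ give $(r \otimes k (a)) x (b) = 0.$
So (\ref{Eq:Split}) implies
\[
y (a) x (b) + x (a) (1 \otimes \tau (b)) = x (a b).
\]
The lower left entry follows by taking adjoints.

For the upper left entry, $s s^* = 1 - r$ gives
\[
x (a) x (b^*)^* = 1 \otimes c (a) c (b^*)^* - r \otimes c_0 (a) c_0 (b^*)^*,
\]
while
\[
y (a) y (b) = 1 \otimes \sigma (a) \sigma (b)
   + r \otimes \big[ \sigma (a) k (b) + k (a) \sigma (b) + k (a) k (b) \big].
\]
By (\ref{Eq:11}) and~(\ref{Eq:k}), the sum of these two expressions is $y (a b).$
\end{proof}

\begin{thm}\label{T:Corner}
Let $B$ be a unital semiprojective C*-algebra and let $p \in B$ be a projection.
Suppose that $B / I_p$ has the lifting property.
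Then $p B p$ is semiprojective.
\end{thm}

\begin{proof}
We may assume $p \neq 0.$
Set $D = B / I_p.$
If $D = 0,$ replace $B$ by $B \oplus \C$ and $p$ by $(p, 0).$
Thus we may also assume $D \neq 0.$

Let $C$ be a separable unital C*-algebra,
let $J_n$ and $J$ be as in Definition~\ref{D:Sj},
set $Q = C / J,$
and let $\psi \colon p B p \to Q$ be a unital homomorphism.
We must lift $\psi$ to some $C / J_n.$
If $Q = 0$ there is nothing to prove.

We first induce $\psi$ to~$B.$
Regard $B p$ as a Hilbert $p B p$-module,
and set $E = B p \otimes_{\psi} Q.$
This is a countably generated Hilbert $Q$-module,
on which $B$ acts by left multiplication.
The vector $\xi = p \otimes 1$ satisfies $\langle \xi, \xi \rangle = 1.$
For $b \in B$ and $q \in Q,$ we have
\[
p \cdot (b p \otimes q) = \xi \psi (p b p) q = \xi \langle \xi, \, b p \otimes q \rangle.
\]
So $p$ acts as the orthogonal projection onto $\xi Q \cong Q,$
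and $a \xi = \xi \psi (a)$ for $a \in p B p.$
Add to $E$ a copy of $H_Q,$
on which $B$ acts through a unital representation of $D$ on~$l^2.$
Apply Theorem~\ref{T:Quoted}(\ref{Q:Stab})
to the orthogonal complement of $\xi Q$ in~$E.$
We obtain a unital homomorphism $\Phi \colon B \to L (H_Q)$ such that
\begin{equation}\label{Eq:Ind}
\Phi (a) = e_{1, 1} \otimes \psi (a)
\end{equation}
for all $a \in p B p.$

In particular, $\Phi (I_p) \subset \cK \otimes Q.$
So $\Phi$ induces a unital homomorphism $D \to L (H_Q) / (\cK \otimes Q).$
By Theorem~\ref{T:Quoted}(\ref{Q:Tietze}) and the lifting property,
it lifts to a unital completely positive map $D \to L (H_C).$
Dilate this map using Theorem~\ref{T:Quoted}(\ref{Q:Stine}),
and compose with the quotient map $B \to D.$
The result is a unital homomorphism $\pi_0 \colon B \to M_2 (L (H_C))$
which vanishes on $I_p,$
and whose upper left entry lifts $\Phi$ modulo $\cK \otimes Q.$

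Now set
\[
M = L (H_C) / (\cK \otimes J)
\qquad {\mbox{and}} \qquad
K = (\cK \otimes C) / (\cK \otimes J) \cong \cK \otimes Q.
\]
The surjection $\rho \colon M \to L (H_Q)$
restricts to an isomorphism from $K$ to $\cK \otimes Q.$
Let $\pi \colon B \to M_2 (M)$ be the map induced by~$\pi_0.$
The hypotheses of Lemma~\ref{L:Shift} hold,
so there is a unital homomorphism $\Pi \colon B \to M_2 (\cT \otimes M)$ as there.
Since $p B p \subset \ker (\pi),$
equation~(\ref{Eq:Ind}) gives
\begin{equation}\label{Eq:PiCorner}
\Pi (a) = \diag \big( r \otimes e_{1, 1} \otimes \psi (a), \, 0 \big)
\end{equation}
for all $a \in p B p.$

Define
\[
Z = M_2 (\cT \otimes L (H_C)),
\qquad
Y_n = M_2 (\cT \otimes \cK \otimes J_n),
\qquad
Y = M_2 (\cT \otimes \cK \otimes J).
\]
The $Y_n$ form an increasing sequence of ideals in~$Z$ whose union is dense in~$Y.$
Since $\cT$ is nuclear, $Z / Y = M_2 (\cT \otimes M).$
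Semiprojectivity of $B$ therefore provides $n$
and a homomorphism $\Pi_n \colon B \to Z / Y_n$ which lifts~$\Pi.$

Set $f = \diag (r \otimes e_{1, 1} \otimes 1, \, 0) \in Z,$
and let $f_n$ be its image in $Z / Y_n.$
The map $c \mapsto \diag (r \otimes e_{1, 1} \otimes c, \, 0)$
is an isomorphism from $C$ to $f Z f,$
and it sends $J_n$ onto $f Y_n f$ and $J$ onto $f Y f.$
By~(\ref{Eq:PiCorner}),
the projections $\Pi_n (p)$ and $f_n$ have the same image in $Z / Y.$
Increasing~$n,$ we may assume that $\| \Pi_n (p) - f_n \| < 1.$
Then
\[
z = f_n \Pi_n (p) + (1 - f_n) (1 - \Pi_n (p))
\]
is invertible.
The unitary $w = z (z^* z)^{-1/2}$ satisfies $w \Pi_n (p) w^* = f_n,$
and its image in $Z / Y$ is~$1.$
Therefore $a \mapsto w \Pi_n (a) w^*$ is a unital homomorphism
\[
p B p \longrightarrow f_n (Z / Y_n) f_n \cong C / J_n.
\]
By~(\ref{Eq:PiCorner}), it lifts~$\psi.$
\end{proof}

\section{Fixed point algebras of finite group actions}\label{Sec:Fix}

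We now translate Theorem~\ref{T:Corner} into a statement about actions,
and verify its hypothesis for virtually free groups.

\begin{ntn}\label{N:Dal}
Let $\alpha \colon G \to \Aut (A)$ be an action of a finite group
on a unital C*-algebra.
Let $u_g,$ for $g \in G,$ be the canonical unitaries in $C^* (G, A, \alpha).$
Set
\[
p_G = \frac{1}{\card (G)} \sum_{g \in G} u_g
\qquad {\mbox{and}} \qquad
D_{\alpha} = C^* (G, A, \alpha) / I_{p_G}.
\]
\end{ntn}

The map $a \mapsto a p_G$ is an isomorphism
from $A^G$ to $p_G C^* (G, A, \alpha) p_G.$
The action is saturated if and only if $D_{\alpha} = 0.$
If $G = \Z / 2 \Z,$ with generator~$g,$
then $D_{\alpha}$ is obtained by imposing the relation $u_g = - 1.$
So in this case $D_{\alpha}$ is the quotient of $A$ by the ideal generated by
all elements $\alpha_g (a) - a,$
which is the largest quotient on which the action is trivial.

The next lemma is from~\cite{PST}.
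We include its short proof.

\begin{lem}\label{L:CP}
Let $\alpha$ be an equivariantly semiprojective action of a finite group~$G$
on a unital C*-algebra~$A.$
Then $C^* (G, A, \alpha)$ is semiprojective.
\end{lem}

\begin{proof}
Let $\varphi \colon C^* (G, A, \alpha) \to C / J$ be a unital homomorphism.
The finite dimensional algebra $C^* (G)$ is semiprojective,
so $g \mapsto \varphi (u_g)$ lifts to a unitary representation $v$
in some $C / J_m.$
Let $G$ act on $C / J_m$ by $\Ad (v).$
All ideals are invariant, and $\varphi |_A$ is equivariant.
So $\varphi |_A$ has a unital equivariant lift to $C / J_n$ for some $n \geq m.$
This lift and the image of~$v$ form a covariant pair,
whose integrated form lifts~$\varphi.$
\end{proof}

\begin{thm}\label{T:Fix}
Let $\alpha$ be an equivariantly semiprojective action of a finite group~$G$
on a unital C*-algebra~$A.$
If $D_{\alpha}$ has the lifting property,
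then $A^G$ is semiprojective.
\end{thm}

\begin{proof}
By Lemma~\ref{L:CP},
we may apply Theorem~\ref{T:Corner} with $B = C^* (G, A, \alpha)$ and $p = p_G.$
\end{proof}

The hypothesis holds whenever $D_{\alpha}$ is nuclear.
The next proposition gives a large supply of cases in which it need not be.
The method, lifting a homomorphism after adding an absorbing summand,
is close to the one used by Enders and Shulman~\cite{ES}
for amalgamated free products.

\begin{prp}\label{P:VF}
Let $\Gamma$ be a finitely generated virtually free group,
let $\Lambda \subset \Gamma$ be a finite subgroup,
and let $p \in C^* (\Lambda) \subset C^* (\Gamma)$ be a projection.
Then $D = C^* (\Gamma) / I_p$ has the lifting property.
\end{prp}

\begin{proof}
We may assume $D \neq 0.$
By~\cite{KPS}, $\Gamma$ is the fundamental group of a finite connected graph
of finite groups.
Thus there are vertex groups~$G_v,$
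edge groups~$G_y,$
and a maximal tree~$T,$
and for each edge $y$ from $o (y)$ to $t (y)$ there are embeddings
$i_y \colon G_y \to G_{o (y)}$ and $j_y \colon G_y \to G_{t (y)}.$
The group $\Gamma$ is generated by the groups $G_v$ and elements $g_y,$
subject to
\[
g_y i_y (h) g_y^{-1} = j_y (h) \quad (h \in G_y)
\qquad {\mbox{and}} \qquad
g_y = 1 \quad (y \in T).
\]
Every finite subgroup is conjugate into a vertex group~\cite{Se},
so we may assume $\Lambda \subset G_{v_0}$ for some vertex~$v_0.$

Let $\kappa \colon C \to Q$ be a surjective unital homomorphism,
with $C$ separable,
and let $\Psi \colon D \to Q$ be unital and completely positive.
Write $\kappa$ also for the map $L (H_C) \to L (H_Q).$
Fix a faithful unital representation of $D$ on~$l^2$ with infinite multiplicity,
and let $\lambda_C$ and $\lambda_Q$ be the resulting representations
on $H_C$ and~$H_Q.$
By Stinespring dilation and stabilization,
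there is a unital homomorphism $\Theta \colon D \to L (H_Q)$
whose $(1, 1)$ matrix entry is~$\Psi$
and which contains a copy of $\lambda_Q$ as a direct summand.
It suffices to lift $\Theta$ to a unital homomorphism $D \to L (H_C),$
since the $(1, 1)$ entry of such a lift is a lift of~$\Psi.$

We make two observations about a finite dimensional unital subalgebra $F \subset D.$
First, for every minimal projection $e \in F,$
stabilization gives $\Theta (e) H_Q \cong H_Q \cong \lambda_Q (e) H_Q.$
So $\Theta |_F$ is unitarily equivalent to $\lambda_Q |_F.$
Second, the map $\lambda_C (F)' \to \lambda_Q (F)'$ of commutants
is a finite direct sum of copies of $L (H_C) \to L (H_Q).$
By parts (\ref{Q:Tietze}) and~(\ref{Q:Conn}) of Theorem~\ref{T:Quoted},
every unitary in $\lambda_Q (F)'$ therefore lifts to a unitary in $\lambda_C (F)'.$

Regard $\Theta,$ $\lambda_C,$ and $\lambda_Q$ as representations of~$\Gamma.$
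Choose unitaries $w_v \in L (H_Q)$ such that
$\Theta (g) = w_v \lambda_Q (g) w_v^*$ for $g \in G_v.$
For each edge~$y,$ the unitary
\[
z_y = \lambda_Q (g_y)^* w_{t (y)}^* \Theta (g_y) w_{o (y)}
\]
commutes with $\lambda_Q (i_y (G_y)).$
Lift $w_v$ to a unitary $W_v,$
and lift $z_y$ to a unitary $Z_y$ which commutes with $\lambda_C (i_y (G_y)).$
Define
\[
\Theta_v (g) = W_v \lambda_C (g) W_v^* \quad (g \in G_v)
\qquad {\mbox{and}} \qquad
U_y = W_{t (y)} \lambda_C (g_y) Z_y W_{o (y)}^*.
\]
These lift $\Theta (g)$ and $\Theta (g_y),$
and
\[
U_y \Theta_{o (y)} (i_y (h)) U_y^* = \Theta_{t (y)} (j_y (h))
\]
for $h \in G_y.$
For $y \in T$ we have $\kappa (U_y) = 1.$
Working outwards along $T$ from~$v_0,$
choose unitaries $a_v$ with $\kappa (a_v) = 1$
such that $a_{t (y)} U_y a_{o (y)}^* = 1$ for all $y \in T.$
Then the formulas
\[
g \mapsto a_v \Theta_v (g) a_v^* \quad (g \in G_v)
\qquad {\mbox{and}} \qquad
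g_y \mapsto a_{t (y)} U_y a_{o (y)}^*
\]
define a unitary representation of $\Gamma$ which lifts~$\Theta.$
Its restriction to $G_{v_0}$ is unitarily equivalent to that of~$\lambda_C.$
So it annihilates~$p,$ and hence factors through~$D.$
\end{proof}

\begin{cor}\label{C:VF}
For $\Gamma,$ $\Lambda,$ and $p$ as in Proposition~\ref{P:VF},
the algebra $p C^* (\Gamma) p$ is semiprojective.
In particular, if a finite group $G$ acts by automorphisms on the free group $F_n,$
with $n$ finite,
then $C^* (F_n)^G$ is semiprojective.
\end{cor}

\begin{proof}
Eilers, Shulman, and S{\o}rensen~\cite{ESS} proved that
$C^* (\Gamma)$ is semiprojective for every
finitely generated virtually free group~$\Gamma.$
So the first statement follows from Proposition~\ref{P:VF}
and Theorem~\ref{T:Corner}.
For the second, take $\Gamma = F_n \rtimes G,$ $\Lambda = G,$ and $p = p_G.$
\end{proof}

\section{Necessity of the lifting property}\label{Sec:Nec}

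This section is devoted to the converse of Theorem~\ref{T:Fix}.
We construct an action whose fixed point algebra
encodes all completely positive maps from a given algebra.

\begin{ntn}\label{N:ADu}
Let $D$ be a nonzero separable unital C*-algebra and let $G$ be a finite group.
Let $u \colon G \to M_m,$ with $m \geq 1,$
be a unitary representation which has no nonzero fixed vector,
and write $u (g) = (u_{i, j} (g))_{i, j = 1}^m.$
Let $A (D, u)$ be the universal unital C*-algebra generated by a unital copy of~$D$
and elements $x_1, x_2, \ldots, x_m$ satisfying
\[
\sum_{j = 1}^m x_j^* x_j \leq 1.
\]
Define an action $\alpha$ of $G$ on $A (D, u)$ by
\[
\alpha_g (d) = d \quad (d \in D)
\qquad {\mbox{and}} \qquad
\alpha_g (x_j) = \sum_{i = 1}^m u_{i, j} (g) x_i.
\]
Let $\varepsilon \colon A (D, u) \to D$ be the homomorphism
which is the identity on~$D$ and sends each $x_j$ to zero.
\end{ntn}

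Since $u (g)$ is unitary,
the element $\sum_j x_j^* d x_j$ is fixed by $\alpha_g$ for every $d \in D.$
The case $d = 1$ shows that $\alpha$ is well defined.

\begin{lem}\label{L:AEsj}
If $D$ is semiprojective,
then the action of Notation~\ref{N:ADu} is equivariantly semiprojective.
\end{lem}

\begin{proof}
Let $\varphi \colon A (D, u) \to C / J$ be a unital equivariant homomorphism.
The trivial action on a unital semiprojective algebra is equivariantly semiprojective
(Corollary~1.9 of~\cite{Ph}).
So $\varphi |_D$ lifts to a unital homomorphism $D \to (C / J_n)^G$ for some~$n.$
Let $\gamma$ be the action on $C / J_n.$
Choose lifts $y_j \in C / J_n$ of the elements $\varphi (x_j),$ and set
\[
z_j = \frac{1}{\card (G)} \sum_{g \in G} \sum_{i = 1}^m
        u_{i, j} (g^{-1}) \gamma_g (y_i).
\]
Then $z_j$ lifts $\varphi (x_j)$
and $\gamma_g (z_j) = \sum_i u_{i, j} (g) z_i.$
Hence $h = \sum_j z_j^* z_j$ is invariant,
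and its image in $C / J$ has norm at most~$1.$
The elements $z_j \max (1, h)^{-1/2}$ still lift the $\varphi (x_j)$
and transform in the same way,
and they satisfy the defining inequality.
Together with the lift of $\varphi |_D,$
they determine an equivariant lift of~$\varphi.$
\end{proof}

\begin{prp}\label{P:Nec}
Adopt Notation~\ref{N:ADu}.
If $A (D, u)^G$ is semiprojective, then $D$ has the lifting property.
\end{prp}

\begin{proof}
Abbreviate $A = A (D, u).$
Let $\kappa \colon C \to Q$ be a surjective unital homomorphism,
and let $\Psi \colon D \to Q$ be unital and completely positive.
Set $R = Q \otimes D.$
The Stinespring construction for Hilbert modules (Chapter~5 of~\cite{Ln})
gives a Hilbert $R$-module~$F,$
a unital homomorphism $\pi \colon D \to L (F),$
and $\eta \in F$ such that
\[
\langle \eta, \, \pi (d) \eta \rangle = \Psi (d) \otimes 1
\]
for all $d \in D.$

Set $E = R \oplus (\C^m \otimes F),$
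and let $\delta_1, \delta_2, \ldots, \delta_m$ be the standard basis of~$\C^m.$
For $t \in [0, 1],$ define a unital homomorphism $\beta_t \colon A \to L (E)$ by
\[
\beta_t (d) (b, \zeta) = \big( (1 \otimes d) b, \, (1 \otimes \pi (d)) \zeta \big)
\qquad {\mbox{and}} \qquad
\beta_t (x_j) (b, \zeta) = \big( 0, \, t m^{-1/2} \delta_j \otimes \eta b \big).
\]
This is legitimate because $\sum_j \beta_t (x_j)^* \beta_t (x_j)$
is $t^2$ times the projection onto~$R.$
The path $t \mapsto \beta_t$ is point-norm continuous,
as one sees on the generators.
Each $\beta_t$ is covariant for the unitaries $V_g = 1 \oplus (u (g) \otimes 1).$
Since $u$ has no nonzero fixed vector,
the average of the $V_g$ is the projection onto~$R.$
It commutes with $\beta_t (A^G).$
Restriction to~$R$ thus gives a point-norm continuous path of homomorphisms
\[
\varphi_t \colon A^G \to L (R) = Q \otimes D.
\]

We have $\varphi_0 (a) = 1 \otimes \varepsilon (a)$ for $a \in A^G,$
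so $\varphi_0$ lifts along the surjection $\kappa \otimes \id_D.$
By Theorem~\ref{T:HLT},
there is a homomorphism $\psi \colon A^G \to C \otimes D$ which lifts~$\varphi_1.$
Define a completely positive contraction $\Delta \colon D \to A^G$ by
$\Delta (d) = \sum_j x_j^* d x_j.$
Then $\varphi_1 (\Delta (d)) = \Psi (d) \otimes 1$ for all $d \in D.$
Choose a state $\omega$ on~$D.$
The map
\[
\Psi_0 = (\id_C \otimes \omega) \circ \psi \circ \Delta \colon D \to C
\]
is a completely positive contraction which lifts~$\Psi.$
Therefore $d \mapsto \Psi_0 (d) + \omega (d) (1 - \Psi_0 (1))$
is a unital completely positive lift.
\end{proof}

\begin{thm}\label{T:Main}
Let $D$ be a nonzero unital semiprojective C*-algebra.
Then the following are equivalent:
\begin{enumerate}
\item\label{M:1}
$D$ has the lifting property.
\item\label{M:2}
Whenever $B$ is a unital semiprojective C*-algebra
and $p \in B$ is a projection with $B / I_p \cong D,$
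the corner $p B p$ is semiprojective.
\item\label{M:3}
Whenever $\alpha$ is an equivariantly semiprojective action of $G = \Z / 2 \Z$
on a unital C*-algebra~$A$ with $D_{\alpha} \cong D,$
the algebra $A^G$ is semiprojective.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{T:Corner} states that (\ref{M:1}) implies~(\ref{M:2}).
That (\ref{M:2}) implies~(\ref{M:3}) follows from Lemma~\ref{L:CP}.

Assume~(\ref{M:3}).
Let $u$ be the sign representation of~$G,$ and take $A = A (D, u).$
The action is equivariantly semiprojective by Lemma~\ref{L:AEsj}.
It fixes $D$ and sends $x_1$ to $- x_1.$
So the largest quotient with trivial action is obtained by setting $x_1 = 0,$
and $D_{\alpha} \cong D.$
Hence $A^G$ is semiprojective,
and Proposition~\ref{P:Nec} gives~(\ref{M:1}).
\end{proof}

\begin{cor}\label{C:Equiv}
Let $G$ be a nontrivial finite group.
Then the following are equivalent:
\begin{enumerate}
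\item\label{E:1}
Every unital semiprojective C*-algebra has the lifting property.
\item\label{E:2}
Every corner $p B p$ of a unital semiprojective C*-algebra~$B$ is semiprojective.
\item\label{E:3}
Every equivariantly semiprojective action of $G$ on a unital C*-algebra
has a semiprojective fixed point algebra.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma~\ref{L:Quot} and Theorem~\ref{T:Corner}
show that (\ref{E:1}) implies~(\ref{E:2}),
and Lemma~\ref{L:CP} shows that (\ref{E:2}) implies~(\ref{E:3}).
If (\ref{E:3}) holds,
let $u$ be a nontrivial irreducible representation of~$G,$
and apply Lemma~\ref{L:AEsj} and Proposition~\ref{P:Nec}
to an arbitrary nonzero unital semiprojective algebra~$D.$
\end{proof}

Thus a single unital semiprojective algebra without the lifting property
would produce a counterexample for every nontrivial finite group.
Our results also leave the following intermediate question unanswered.

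\begin{pbm}\label{Pb:Quot}
Let $B$ be a unital semiprojective C*-algebra which has the lifting property,
and let $p \in B$ be a projection.
Does $B / I_p$ have the lifting property?
\end{pbm}

\section{Fixed point algebras of projective actions}\label{Sec:Proj}

In the proof of Theorem~\ref{T:Corner},
the lifting property served to control the passage to a direct limit.
For projectivity there is no limit to control,
and neither the lifting property nor finiteness of the group is needed.

Following~\cite{PST},
an action of $G$ on a separable C*-algebra~$A$
is {\emph{equivariantly projective}}
if every equivariant homomorphism $A \to C / J,$
with $C$ a $G$-algebra and $J$ an invariant ideal,
lifts to an equivariant homomorphism $A \to C.$
Here algebras and homomorphisms need not be unital.
With $G$ trivial, this is the definition of projectivity.

\begin{thm}\label{T:Proj}
Let $G$ be a second countable compact group,
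and let $\alpha$ be an equivariantly projective action of $G$
on a separable C*-algebra~$A.$
Then $A^G$ is projective.
\end{thm}

\begin{proof}
Let $C \to Q$ be a surjective homomorphism,
and let $\psi \colon A^G \to Q$ be a homomorphism.
We may assume that $C$ is separable.
Use a superscript $+$ for the result of adjoining a new identity.
Averaging over $G$ gives a conditional expectation $P \colon A^+ \to (A^G)^+.$
Let $X$ be the Hilbert $(A^G)^+$-module obtained by completing $A^+$
with respect to $\langle a, b \rangle = P (a^* b),$
and set $E = X \otimes_{\psi^+} Q^+.$
Left multiplication and the action $\alpha$
define a covariant representation of $(G, A, \alpha)$ on~$E.$
The submodule of fixed vectors is $\xi Q^+ \cong Q^+,$ where $\xi = 1 \otimes 1,$
and $a \xi = \xi \psi (a)$ for $a \in A^G.$

Use the matrix units of $C^* (G)$ to decompose the complement of $\xi Q^+$
as $\bigoplus_{\tau} V_{\tau} \otimes F_{\tau}.$
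Here $V_{\tau}$ runs through the nontrivial irreducible representations of~$G,$
of which there are countably many,
and each $F_{\tau}$ is a countably generated Hilbert $Q^+$-module.
Add to $E$ the module $\bigoplus_{\tau} V_{\tau} \otimes H_{Q^+},$
with $A$ acting as zero.
By stabilization, the resulting module is equivariantly isomorphic to
$W \otimes Q^+,$ where
\[
W = \C \oplus \bigoplus_{\tau} V_{\tau} \otimes l^2.
\]
Let $w$ be the representation of $G$ on~$W.$
We have constructed a homomorphism $\Phi \colon A \to L (W \otimes Q^+)$
which is equivariant for $\Ad (w \otimes 1),$
and whose restriction to $A^G$ acts on the summand $\C \otimes Q^+$ by~$\psi.$

Let $M_C \subset L (W \otimes C^+)$ and $M_Q \subset L (W \otimes Q^+)$
be the C*-algebras of elements with norm continuous orbits.
Then $\Phi (A) \subset M_Q.$
We claim that $M_C \to M_Q$ is surjective.
Let $y \in M_Q,$ and lift it to $x \in L (W \otimes C^+).$
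For $f \in C (G),$ the strictly convergent integral
\[
\int_G f (g) \Ad (w_g \otimes 1) (x) \, d g
\]
belongs to~$M_C.$
As $f$ runs through an approximate identity,
the images of these integrals converge to~$y.$
The range of a homomorphism is closed, so the claim follows.

Equivariant projectivity now provides an equivariant lift
$\widetilde{\Phi} \colon A \to M_C$ of~$\Phi.$
For $a \in A^G,$ the operator $\widetilde{\Phi} (a)$ commutes with $w \otimes 1,$
and hence with the projection onto the submodule $\C \otimes C^+$ of fixed vectors.
Restricting to this submodule gives a homomorphism $A^G \to C^+$ which lifts~$\psi.$
Its range lies in~$C,$ because the range of $\psi$ lies in~$Q.$
\end{proof}

\end{document}
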